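\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Multi-bump positive solutions for a logarithmic Schr\"odinger equation
by minimization of the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Alves and Ji on the equation
$$
-\Delta u+\lambda V(x)u=u\log u^2\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
$$
where $N\ge1$ and the zero set of the continuous potential $V\ge0$ consists of
$k$ separated bounded wells. The theorem provides, for large $\lambda$, a
positive solution with one bump in each well of any prescribed non-empty family,
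hence $2^k-1$ positive solutions. We obtain each of them by minimizing
$\int u^2\,dx$ on a weakly compact set defined by finitely many inequalities.
\end{abstract}

\section{Introduction}

We consider the problem
$$
\left\{
\begin{array}{l}
-\Delta u+\lambda V(x)u=u\log u^2\quad\text{in }\R^N,\\
u\in H^1(\R^N),
\end{array}
\right.
\eqno{(P_\lambda)}
$$
with $N\ge1$, $\lambda>0$ and a continuous potential $V:\R^N\to\R$ such that:
\begin{itemize}
\item[$(V1)$] $V\ge0$ in $\R^N$.
\item[$(V2)$] The interior $\Omega$ of $V^{-1}(0)$ is non-empty and bounded,
$\partial\Omega$ is smooth, and $V^{-1}(0)=\overline\Omega$.
\item[$(V3)$] The components $\Omega_1,\dots,\Omega_k$ of $\Omega$ have pairwise
disjoint closures.
\end{itemize}
Nothing is assumed about $V$ at infinity.

\begin{definition}
We say that $u\in H^1(\R^N)$ solves $(P_\lambda)$ if $u^2\log u^2\in L^1(\R^N)$ and
\begin{equation}\label{weak}
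\int_{\R^N}\big(\nabla u\cdot\nabla\varphi+\lambda Vu\varphi-u\varphi\log u^2\big)\,dx=0,
\qquad\forall\varphi\in C_0^\infty(\R^N).
\end{equation}
\end{definition}

The logarithmic nonlinearity comes from the nonlinear wave mechanics of
Bia{\l}ynicki-Birula and Mycielski \cite{BM}. Its variational treatment is
delicate, since the energy
$$
I_\lambda(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+(\lambda V+1)u^2-u^2\log u^2\big)\,dx
$$
takes the value $+\infty$ on $H^1(\R^N)$. The usual remedies are an Orlicz space
\cite{Ca} or nonsmooth critical point theory \cite{SS}.

For power nonlinearities, multi-bump solutions in a deepening well were found by
Ding and Tanaka \cite{DT}, with the help of the penalization of del Pino and
Felmer \cite{DF}. For the logarithmic equation, Tanaka and Zhang \cite{TZ} treated
periodic coefficients, and Alves and Ji \cite{AJ} treated $(P_\lambda)$. The proof
in \cite{AJ} penalizes the nonlinearity on a ball $B_R(0)$, finds a critical point
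by a multi-parameter minimax and a deformation flow, removes the penalization by
Moser iteration, and lets $R\to\infty$. A magnetic version is studied in
\cite{WY}, and the scheme of \cite{AJ} has recently been carried over to a
Choquard equation in \cite{TaZh}.

Our purpose is to prove the theorem of \cite{AJ} without any of these steps. To
state it, consider the Dirichlet problems
$$
-\Delta u=u\log u^2\quad\text{in }\Omega_j,\qquad u\in H_0^1(\Omega_j).
\eqno{(D_j)}
$$
A \emph{least energy solution} of $(D_j)$ is a nontrivial solution that minimizes
$I_0$ among all nontrivial solutions.

\begin{theorem}[Alves and Ji \cite{AJ}]\label{main}
Assume $(V1)$--$(V3)$, let $\emptyset\ne\Gamma\subset\{1,\dots,k\}$ and put
$\Omega_\Gamma=\bigcup_{j\in\Gamma}\Omega_j$. There are $\lambda^*>0$ and positive
solutions $u_\lambda$ of $(P_\lambda)$, $\lambda\ge\lambda^*$, with the following
property. Every sequence $\lambda_n\to\infty$ has a subsequence along which
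$u_{\lambda_n}$ converges strongly in $H^1(\R^N)$. The limit vanishes outside
$\Omega_\Gamma$, and for each $j\in\Gamma$ its restriction to $\Omega_j$ is a
positive least energy solution of $(D_j)$.
\end{theorem}

In particular, the limit has the least energy among the positive solutions of the
Dirichlet problem in $\Omega_\Gamma$.

\begin{corollary}\label{cor}
If $(V1)$--$(V3)$ hold, then $(P_\lambda)$ has at least $2^k-1$ positive solutions
for every sufficiently large $\lambda$.
\end{corollary}

Let us describe the method. On the Nehari set $I_\lambda'(u)u=0$, the energy is
half the mass $\int u^2\,dx$. We take a partition of unity $(\chi_j)_{j\in\Gamma}$
that separates the chosen wells, and we minimize the mass under the
\emph{inequalities} $I'_\lambda(u)(\chi_ju)\le0$, with a lower bound on the mass in
each chosen well. The admissible sets are weakly compact, and as
$\lambda\to\infty$ they decrease to the set of sums of ground states of the chosen
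wells. This gives both the existence and the asymptotics of the minimizers. A
linear system then shows that all the Lagrange multipliers equal $1$, which is
exactly the equation. We only differentiate along finitely many directions at a
time, so the nonsmoothness of $I_\lambda$ causes no trouble.

Several ingredients have precedents. The description of logarithmic ground states
as minimizers of the mass on the Nehari set can be found in Ardila \cite{Ar}.
Nehari constraints attached to the individual bumps were used by Ramos and Tavares
\cite{RT}, who localize with cut-off functions, by Gir\~ao and Gomes \cite{GG},
and by Noris and Verzini \cite{NV}. Our identification of the multipliers is a
variant of the natural constraint argument, see \cite[Section 2]{NV}. Relaxing an
equality constraint to an inequality and then exploiting the multiplier is
familiar from the theory of normalized solutions \cite{BiM,MS}. What we add is the
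combination of the mass as objective with the localized Nehari inequalities as
constraints. No result of these papers, or of \cite{AJ}, is used below.

In Section 2 we solve the minimization problem and show that its minimizers
satisfy \eqref{weak}. Section 3 completes the proofs of Theorem \ref{main} and
Corollary \ref{cor}.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item $|\cdot|_{q,U}$ and $\|\cdot\|_U$ are the norms of $L^q(U)$ and $H^1(U)$. In
norms and integrals, an omitted domain is $\R^N$. Functions in $H_0^1(\Omega_j)$
are extended by zero.
\item $p=2+2/N$. This exponent is Sobolev subcritical for every $N\ge1$.
\item $F(s)=s^2\log s^2$, with $F(0)=0$, and $F^\pm=\max\{\pm F,0\}$.
\item A \emph{unit cube} is a set $z+[0,1)^N$ with $z\in\mathbb Z^N$.
\item $C$ stands for positive constants independent of $\lambda$.
\end{itemize}

\section{An auxiliary minimization problem}

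The function $F$ is of class $C^1$, and
\begin{equation}\label{growth}
\big(F(s)+2s^2\big)^+\le C|s|^p,\qquad |F'(s)|\le C(1+|s|^{p-1}),\qquad\forall s\in\R.
\end{equation}
For $\lambda\ge0$ and $u\in H^1(\R^N)$ we set
$$
e_\lambda(u)=|\nabla u|^2+\lambda Vu^2-F(u),\qquad J_\lambda(u)=\int e_\lambda(u)\,dx.
$$
Since $F^+(u)\in L^1(\R^N)$, the functional $J_\lambda$ is well defined with values
in $(-\infty,+\infty]$. Note that $2I_\lambda(u)=J_\lambda(u)+|u|_2^2$ and
\begin{equation}\label{scale}
e_\lambda(tu)=t^2e_\lambda(u)-F(t)u^2,\qquad\forall t\in\R.
\end{equation}
All our estimates come from the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_U|u|^p\,dx\le C|u|_{2,U}^{p-1}\|u\|_U,\qquad
\text{where $U$ is $\R^N$ or a unit cube.}
\end{equation}

\begin{lemma}\label{basic}
(i) There is $\varepsilon>0$ such that, for every union $U$ of unit cubes and
every $u\in H^1(\R^N)$ with $|u|_{2,U}^2\le\varepsilon$,
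$$
\int_Ue_0(u)\,dx\ge|u|_{2,U}^2.
$$
(ii) If $\lambda\ge0$ and $J_\lambda(u)\le0$, then
$$
\|u\|^2+\int\big(\lambda Vu^2+F^-(u)\big)\,dx\le C\big(|u|_2^2+|u|_2^{2p-2}\big).
$$
\end{lemma}

\begin{proof}
(i) For each unit cube $Q\subset U$, \eqref{growth} and \eqref{GN} give
$$
\int_Q\big(F(u)+2u^2\big)\,dx\le C|u|_{2,Q}^{p-2}\|u\|_Q^2\le\|u\|_Q^2
$$
if $\varepsilon$ is small. This is the claim for $Q$, and we sum over the cubes.

(ii) The left-hand side is at most
$$
|u|_2^2+\int F^+(u)\,dx\le|u|_2^2+C|u|_2^{p-1}\|u\|
\le|u|_2^2+C|u|_2^{2p-2}+\tfrac12\|u\|^2,
$$
and the last term can be absorbed.
\end{proof}

\subsection{The limit problems}

For $j=1,\dots,k$, let
$$
d_j=\inf\big\{|w|_2^2:\ w\in H_0^1(\Omega_j)\setminus\{0\},\ J_0(w)\le0\big\},
$$
and let $S_j$ be the set of minimizers.

\begin{lemma}\label{limit}
We have $S_j\ne\emptyset$, $d_j>\varepsilon$, and $J_0=0$ on $S_j$. If $w\in S_j$
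solves $(D_j)$, then it is a least energy solution.
\end{lemma}

\begin{proof}
By \eqref{scale}, large multiples of any $w\in H^1_0(\Omega_j)\setminus\{0\}$ are
admissible. By Lemma \ref{basic}(i), every admissible $w$ has $|w|_2^2>\varepsilon$.
A minimizing sequence is bounded in $H_0^1(\Omega_j)$ by Lemma \ref{basic}(ii), so a
subsequence converges weakly in $H_0^1(\Omega_j)$ and strongly in $L^p(\Omega_j)$.
Its limit $w$ satisfies $|w|_2^2=d_j\ge\varepsilon$ and $J_0(w)\le0$. Hence $w\in S_j$
and $d_j>\varepsilon$. If some $w\in S_j$ had $J_0(w)<0$, then $tw$ would be
admissible for some $t\in(0,1)$, which is impossible.

Finally, testing $(D_j)$ with a nontrivial solution $v$ gives $J_0(v)=0$. Thus
$2I_0(v)=|v|_2^2\ge d_j$, with equality if $v\in S_j$.
\end{proof}

\subsection{The constraint set}

After relabelling the wells, $\Gamma=\{1,\dots,l\}$. Choose
$\chi_2,\dots,\chi_l\in C_0^\infty(\R^N,[0,1])$ with pairwise disjoint supports,
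such that $\chi_j=1$ on $\Omega_j$ and $\chi_j=0$ on $\Omega\setminus\Omega_j$. Put
$$
\chi_1=1-\chi_2-\dots-\chi_l .
$$
So $0\le\chi_1\le1$, and $\chi_1=1$ on $\Omega_1$, on $\Omega\setminus\Omega_\Gamma$
and near infinity. All the gradients $\nabla\chi_j$ have compact support and vanish
in $\Omega$. For $j\in\Gamma$ and $u\in H^1(\R^N)$, define
$$
G_{\lambda,j}(u)=\int\big(\chi_je_\lambda(u)+u\nabla u\cdot\nabla\chi_j\big)\,dx
\in(-\infty,+\infty].
$$
Formally this is $I_\lambda'(u)(\chi_ju)$, and we have
$\sum_{j\in\Gamma}G_{\lambda,j}=J_\lambda$. With $d=d_1+\dots+d_l$ and $\lambda>0$, let
$$
K_\lambda=\Big\{u\in H^1(\R^N):\ |u|_2^2\le d,\ \
|u|_{2,\Omega_j}^2\ge d_j-\frac{\varepsilon}{l}\ \text{ and }\
G_{\lambda,j}(u)\le0,\ \forall j\in\Gamma\Big\}.
$$
Summing over $j$, we see that
\begin{equation}\label{small}
J_\lambda(u)\le0\quad\text{and}\quad
|u|_{2,\R^N\setminus\Omega_\Gamma}^2\le\varepsilon,\qquad\forall u\in K_\lambda.
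\end{equation}
By Lemma \ref{basic}(ii), there is $C$ independent of $\lambda$ such that
\begin{equation}\label{bound}
\|u\|^2+\int\big(\lambda Vu^2+F^-(u)\big)\,dx\le C,\qquad\forall u\in K_\lambda.
\end{equation}
Since $\chi_jV\ge0$, the sets $K_\lambda$ decrease as $\lambda$ increases. They all
contain the non-empty set
$$
S=\{w_1+\dots+w_l:\ w_j\in S_j\},
$$
because $G_{\lambda,j}(w_1+\dots+w_l)=J_0(w_j)=0$.

\begin{lemma}\label{compact}
Each $K_\lambda$ is weakly sequentially compact in $H^1(\R^N)$.
\end{lemma}

\begin{proof}
In view of \eqref{bound}, it suffices to show that $u_n\in K_\lambda$ and
$u_n\rightharpoonup u$ imply $u\in K_\lambda$. The conditions on the mass pass to
the limit, by weak lower semicontinuity and Rellich's theorem.

Let $Q_R=[-R,R)^N$, with $R\in\mathbb N$ so large that $Q_R$ contains $\Omega$ and
the supports of $\chi_2,\dots,\chi_l$. Outside $Q_R$, each $\chi_j$ is identically
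$0$ or $1$, and $\int_{\R^N\setminus Q_R}e_\lambda(u_n)\,dx\ge0$ by \eqref{small} and
Lemma \ref{basic}(i). Therefore
$$
\int_{Q_R}\big(\chi_je_\lambda(u_n)+u_n\nabla u_n\cdot\nabla\chi_j\big)\,dx
\le G_{\lambda,j}(u_n)\le0.
$$
On the left, the term with $\chi_j|\nabla u_n|^2$ is weakly lower semicontinuous.
The other terms converge, since $u_n\to u$ in $L^p(Q_R)$ and $V$ is bounded on
$Q_R$. So the integral on the left is also nonpositive for $u$. Its integrand is
bounded below by a function in $L^1(\R^N)$, and letting $R\to\infty$ gives
$G_{\lambda,j}(u)\le0$.
\end{proof}

\subsection{The behavior of $K_\lambda$ as $\lambda\to\infty$}

\begin{proposition}\label{conv}
Let $\lambda_n\to\infty$ and $u_n\in K_{\lambda_n}$. Along a subsequence, there is
$w\in S$ such that
$$
u_n\to w\ \text{ in }H^1(\R^N)\qquad\text{and}\qquad
e_{\lambda_n}(u_n)\to e_0(w)\ \text{ in }L^1(\R^N).
$$
\end{proposition}

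\begin{proof}
By \eqref{bound}, we may assume that $u_n\to w$ weakly in $H^1(\R^N)$ and almost
everywhere. As the sets $K_\lambda$ are nested, Lemma \ref{compact} gives
$w\in K_\lambda$ for every $\lambda$. Then \eqref{bound} forces $Vw^2=0$ a.e., so
$(V2)$ and $(V3)$ allow us to write
$$
w=w_1+\dots+w_l+z,\qquad w_j\in H_0^1(\Omega_j),\quad
z\in H_0^1(\Omega\setminus\Omega_\Gamma).
$$
The constraints $G_{\lambda,j}(w)\le0$ become
$$
J_0(w_1)+J_0(z)\le0,\qquad J_0(w_j)\le0\quad(2\le j\le l).
$$
By \eqref{small} and Lemma \ref{basic}(i), $J_0(z)\ge0$. Hence $J_0(w_j)\le0$ for all
$j\in\Gamma$. Also $w_j\ne0$, because $d_j>\varepsilon$. It follows that
$|w_j|_2^2\ge d_j$ for all $j\in\Gamma$. Since $|w|_2^2\le d$, these are equalities
and $z=0$. Thus $w\in S$.

Now $|u_n|_2^2\le d=|w|_2^2$, so $u_n\to w$ in $L^2(\R^N)$, and in $L^p(\R^N)$ by
\eqref{GN}. By \eqref{growth}, $F^+(u_n)\to F^+(w)$ in $L^1(\R^N)$. Using
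$J_{\lambda_n}(u_n)\le0=J_0(w)$, we get
$$
\limsup_{n\to\infty}\int\big(|\nabla u_n|^2+F^-(u_n)+\lambda_nVu_n^2\big)\,dx
\le\int F^+(w)\,dx=\int\big(|\nabla w|^2+F^-(w)\big)\,dx.
$$
The lower limits of the integrals of the three terms on the left are at least
$|\nabla w|_2^2$, $\int F^-(w)\,dx$ and $0$, so each integral converges to the
corresponding value. Consequently $\nabla u_n\to\nabla w$ in $L^2(\R^N)$,
$\lambda_nVu_n^2\to0$ in $L^1(\R^N)$ and, by Scheff\'e's lemma,
$F^-(u_n)\to F^-(w)$ in $L^1(\R^N)$.
\end{proof}

\subsection{The minimizer solves the equation}

By Lemma \ref{compact}, for each $\lambda>0$ there is $u_\lambda\in K_\lambda$ with
$$
|u_\lambda|_2^2=\min_{u\in K_\lambda}|u|_2^2.
$$
Replacing $u$ by $|u|$ changes neither the mass nor the constraints, so we take
$u_\lambda\ge0$.

We shall use the Karush--Kuhn--Tucker theorem in finite dimension
\cite[Theorem 12.1]{NW}: if $f,g_1,\dots,g_l$ are $C^1$ functions on $\R^n$, if $0$
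is a local minimum point of $f$ on $\{g_1\le0,\dots,g_l\le0\}$, and if the vectors
$\nabla g_j(0)$ are linearly independent, then there are $\mu_j\ge0$ such that
$$
\nabla f(0)+\sum_{j=1}^l\mu_j\nabla g_j(0)=0\qquad\text{and}\qquad
\mu_jg_j(0)=0\quad(1\le j\le l).
$$

\begin{proposition}\label{solve}
There is $\lambda^*>0$ such that $u_\lambda$ solves $(P_\lambda)$ for all
$\lambda\ge\lambda^*$.
\end{proposition}

\begin{proof}
Write $u=u_\lambda$. By \eqref{growth} and \eqref{bound}, $F(u)$ and $e_\lambda(u)$ are
integrable, so only \eqref{weak} has to be checked.

\smallskip
\noindent\emph{Step 1: the variations.} Fix $\varphi\in C_0^\infty(\R^N)$. For
$(s,t)\in\R^l\times\R$, set
$$
v_{s,t}=u+\sum_{i=1}^ls_i\chi_iu+t\varphi,\qquad f(s,t)=\tfrac12|v_{s,t}|_2^2,\qquad
g_j(s,t)=\tfrac12G_{\lambda,j}(v_{s,t}).
$$
Let $B$ be a ball containing the supports of $\varphi,\chi_2,\dots,\chi_l$. By
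\eqref{growth}, the integral over $B$ in $G_{\lambda,j}$ is a $C^1$ functional on
$H^1(B)$. Outside $B$ we have $v_{s,t}=(1+s_1)u$, and \eqref{scale} applies. Hence
$g_j$ is $C^1$ and can be differentiated under the integral sign. Its partial
derivatives at $0$ are $L_j(\chi_iu)$ and $L_j(\varphi)$, where
$$
L_j(\psi)=\int\Big(\chi_j\big(\nabla u\cdot\nabla\psi+\lambda Vu\psi-u\psi\log u^2-u\psi\big)
+\tfrac12\nabla(u\psi)\cdot\nabla\chi_j\Big)\,dx.
$$
Define a vector $m=(m_i)$ and a matrix $A=(a_{ij})$, both independent of
$\varphi$, by $m_i=\int\chi_iu^2\,dx$ and
$$
a_{ij}=-L_j(\chi_iu)=\int\Big(\chi_i\chi_j\big(u^2-e_\lambda(u)\big)
-u\nabla u\cdot\nabla(\chi_i\chi_j)-\tfrac12u^2\nabla\chi_i\cdot\nabla\chi_j\Big)\,dx.
$$
Since $\sum_j\chi_j=1$,
\begin{equation}\label{row}
\sum_{j=1}^la_{ij}=m_i-G_{\lambda,i}(u).
\end{equation}

\noindent\emph{Step 2: the choice of $\lambda^*$.} By Proposition \ref{conv}, every
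sequence $\lambda_n\to\infty$ has a subsequence along which
$$
a_{ij}\to\delta_{ij}\big(|w_j|_2^2-J_0(w_j)\big)=\delta_{ij}d_j,\qquad m_j\to d_j,
\qquad|u_{\lambda_n}|_{2,\Omega_j}^2\to d_j .
$$
The limits do not depend on the subsequence, so they hold as $\lambda\to\infty$.
Hence there is $\lambda^*$ such that, for $\lambda\ge\lambda^*$,
\begin{itemize}
\item[(a)] $A$ is invertible and all the entries of $A^{-1}m$ are positive;
\item[(b)] $|u_\lambda|_{2,\Omega_j}^2>d_j-\varepsilon/l$ for all $j\in\Gamma$.
\end{itemize}

\noindent\emph{Step 3: the multipliers equal $1$.} Let $\lambda\ge\lambda^*$. If
$(s,t)$ is small, $g_j(s,t)\le0$ for all $j$, and $f(s,t)<f(0)$, then
$v_{s,t}\in K_\lambda$ by (b), against the minimality of $u$. So $0$ is a local
minimum point of $f$ on $\{g_1\le0,\dots,g_l\le0\}$. By (a), the vectors
$\nabla g_j(0)$ are linearly independent. Thus there is $\mu=(\mu_1,\dots,\mu_l)$
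such that
\begin{equation}\label{kkt}
A\mu=m,\qquad\int u\varphi\,dx+\sum_{j=1}^l\mu_jL_j(\varphi)=0,\qquad
\mu_jG_{\lambda,j}(u)=0\quad(j\in\Gamma).
\end{equation}
By (a), every $\mu_j$ is positive, so $G_{\lambda,j}(u)=0$ for all $j\in\Gamma$. Then
\eqref{row} says that the vector $(1,\dots,1)$ also solves the system $A\mu=m$. As
$A$ is invertible, $\mu=(1,\dots,1)$. The second equation in \eqref{kkt} now reads
$$
0=\int u\varphi\,dx+\sum_{j=1}^lL_j(\varphi)
=\int\big(\nabla u\cdot\nabla\varphi+\lambda Vu\varphi-u\varphi\log u^2\big)\,dx,
$$
which is \eqref{weak}.
\end{proof}

\section{Proof of Theorem \ref{main}}

As in \cite{AJ}, positivity comes from the strong maximum principle of V\'azquez
\cite[Theorem 1]{Va}, of which we need the following case. Let $\beta$ be continuous
and nondecreasing on $[0,\infty)$, with $\beta(0)=0$, $\beta>0$ on $(0,\infty)$ and
$\int_0^1(s\beta(s))^{-1/2}\,ds=\infty$. If $U$ is a domain, $0\le v\in C^1(U)$,
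$\Delta v\in L^\infty_{\rm loc}(U)$ and $\Delta v\le\beta(v)$ a.e. in $U$, then either
$v\equiv0$ or $v>0$ in $U$.

\begin{lemma}\label{pos}
Let $U$ be a bounded domain and $\lambda\ge0$. If $0\le v\in H^1(U)$, $v\not\equiv0$,
is a weak solution of $-\Delta v+\lambda Vv=v\log v^2$ in $U$, then $v>0$ in $U$.
\end{lemma}

\begin{proof}
The nonlinearity has subcritical growth and $V$ is bounded on $U$. By interior
regularity, $v\in C^1(U)$ and $\Delta v\in L^\infty_{\rm loc}(U)$. With
$b=\lambda\sup_UV$, we have $\Delta v\le\beta(v)$ for
$$
\beta(s)=bs+\max_{0\le t\le s}\big(-t\log t^2\big).
$$
For $0<s\le1/e$ this equals $s(b+2|\log s|)$, so
$\int_0^1(s\beta(s))^{-1/2}\,ds=\infty$ and the maximum principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\lambda\ge\lambda^*$, the function $u_\lambda\ge0$ solves $(P_\lambda)$ by
Proposition \ref{solve}. It is nontrivial because it lies in $K_\lambda$, so it is
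positive by Lemma \ref{pos}, applied on large balls.

Let $\lambda_n\to\infty$. By Proposition \ref{conv}, a subsequence of
$(u_{\lambda_n})$ converges strongly in $H^1(\R^N)$ to $w=w_1+\dots+w_l$, where
$0\le w_j\in S_j$. In particular, $w=0$ outside $\Omega_\Gamma$. For $j\in\Gamma$ and
$\varphi\in C_0^\infty(\Omega_j)$ we have $V\varphi=0$, and passing to the limit in
\eqref{weak} shows that $w_j$ solves $(D_j)$. It is a least energy solution by
Lemma \ref{limit}, and it is positive in $\Omega_j$ by Lemma \ref{pos}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u_\lambda^\Gamma$ be the solution constructed for $\Gamma$. As
$\lambda\to\infty$, the mass $|u_\lambda^\Gamma|_{2,\Omega_j}^2$ tends to $d_j>0$ if
$j\in\Gamma$, and to $0$ otherwise. So, for large $\lambda$, the $2^k-1$ choices of
$\Gamma$ give distinct solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} C.O. Alves and C. Ji, Multi-bump positive solutions for a logarithmic
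Schr\"odinger equation with deepening potential well, Sci. China Math. 65 (2022),
1577--1598; arXiv:1908.09153.

\bibitem{Ar} A.H. Ardila, Orbital stability of Gausson solutions to logarithmic
Schr\"odinger equations, Electron. J. Differential Equations 2016, No. 335, 1--9.

\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, Nonlinear wave mechanics,
Ann. Physics 100 (1976), 62--93.

\bibitem{BiM} B. Bieganowski and J. Mederski, Normalized ground states of the
nonlinear Schr\"odinger equation with at least mass critical growth, J. Funct.
Anal. 280 (2021), 108989.

\bibitem{Ca} T. Cazenave, Stable solutions of the logarithmic Schr\"odinger
equation, Nonlinear Anal. 7 (1983), 1127--1140.

\bibitem{DF} M. del Pino and P. Felmer, Local mountain passes for semilinear
elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations
4 (1996), 121--137.

\bibitem{DT} Y. Ding and K. Tanaka, Multiplicity of positive solutions of a
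nonlinear Schr\"odinger equation, Manuscripta Math. 112 (2003), 109--135.

\bibitem{GG} P.M. Gir\~ao and J.M. Gomes, Multibump nodal solutions for an
indefinite superlinear elliptic problem, J. Differential Equations 247 (2009),
1001--1012; arXiv:1407.1185.

\bibitem{MS} J. Mederski and J. Schino, Least energy solutions to a cooperative
system of Schr\"odinger equations with prescribed $L^2$-bounds: at least
$L^2$-critical growth, arXiv:2101.02611.

\bibitem{NW} J. Nocedal and S.J. Wright, Numerical Optimization, 2nd ed.,
Springer, New York, 2006.

\bibitem{NV} B. Noris and G. Verzini, A remark on natural constraints in
variational methods and an application to superlinear Schr\"odinger systems,
J. Differential Equations 254 (2013), 1529--1547; arXiv:1112.3159.

\bibitem{RT} M. Ramos and H. Tavares, Solutions with multiple spike patterns for
an elliptic system, Calc. Var. Partial Differential Equations 31 (2008), 1--25.

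\bibitem{SS} M. Squassina and A. Szulkin, Multiple solutions to logarithmic
Schr\"odinger equations with periodic potential, Calc. Var. Partial Differential
Equations 54 (2015), 585--597.

\bibitem{TZ} K. Tanaka and C. Zhang, Multi-bump solutions for logarithmic
Schr\"odinger equations, Calc. Var. Partial Differential Equations 56 (2017), 33.

\bibitem{TaZh} H. Tang and Z. Zhu, Multi-bump solutions for the critical Choquard
equation with deepening potential well and logarithmic nonlinearity,
arXiv:2612.01238.

\bibitem{Va} J.L. V\'azquez, A strong maximum principle for some quasilinear
elliptic equations, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{WY} J. Wang and Z. Yin, Multi-bump solutions for the nonlinear magnetic
Schr\"odinger equation with logarithmic nonlinearity, arXiv:2401.07199.

\end{thebibliography}
\end{document}
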